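\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FP}{\operatorname{FP}}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\UFP}{\underline{\operatorname{FP}}}
\newcommand{\UF}{\underline{\operatorname{F}}}
\newcommand{\FK}{{\mathfrak F_k}}

\title[Generalisations of Thompson's group $T$]{A short proof of the Bredon
finiteness criterion for generalisations of Thompson's group $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-P\'erez and Nucinkis showed that a generalised Thompson group
$T_r(\Sigma)$ is of type quasi-$\UFP_\infty$, or quasi-$\UF_\infty$, exactly when
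the groups $T_l(\Sigma)$ in an explicit finite list have the corresponding ordinary
finiteness property. We give a short proof of this theorem. It takes place entirely
inside $T_r(\Sigma)$, and reads off the Weyl group of a finite subgroup from a normal
form for the elements of its normaliser.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Thompson's group $T$ of homeomorphisms of the circle has been generalised
by Brown \cite{brown} and by Stein \cite{stein}. Mart\'inez-P\'erez and Nucinkis
\cite{mn} placed these examples in a single family of groups $T_r(\Sigma)$. These
consist of the cyclic order preserving automorphisms of a Cantor algebra
$U_r(\Sigma)$ with $r$ free generators, operations of arities $n_1,\ldots,n_s$ and
laws $\Sigma$. We put $d=\gcd(n_1-1,\ldots,n_s-1)$.

The groups $T_r(\Sigma)$ have finite subgroups of unbounded order, so they have no
classifying space for proper actions of finite type. Two weaker conditions on a group
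$G$ were therefore introduced in \cite[Definitions 6.3 and 6.9]{mn}. Write
$WQ=N_G(Q)/Q$ for the Weyl group of a subgroup $Q$. Then $G$ is of type
\emph{quasi-$\UFP_n$} if, for every finite subgroup $Q$, the subgroups isomorphic to
$Q$ fall into finitely many conjugacy classes and $WQ$ is of type $\FP_n$. It is of
type \emph{quasi-$\UF_\infty$} if, for every $k\geq1$, the family $\FK$ of subgroups
of order at most $k$ has a classifying space of finite type. The purpose of this note
is to give a simpler proof of the main result of that paper,
\cite[Theorems 7.1 and 7.2]{mn}, under the same standing hypotheses.

\medskip\noindent{\bf Theorem \ref{main}.} {\sl Let $U_r(\Sigma)$ be valid and
bounded, with $\Sigma$ order preserving. Then $T_r(\Sigma)$ is of type
quasi-$\UFP_\infty$ (respectively quasi-$\UF_\infty$) if and only if $T_l(\Sigma)$ is
of type $\FP_\infty$ (respectively $\FFF_\infty$) for all $1\leq l\leq d$ with
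$\gcd(l,d)\mid r$.}

\medskip\noindent The original proof passes through the larger group $G_r(\Sigma)$,
which generalises Thompson's group $V$. It analyses the poset of admissible sets fixed
by a finite subgroup $Q$, and uses marked elements to construct two maps of posets.
These exhibit the centraliser of $Q$ in $G_r(\Sigma)$ as a split extension, whose
kernel is then identified as a direct limit of finite groups. Finally the extension is
intersected with $T_r(\Sigma)$, and the splitting is corrected because it does not
respect the cyclic order. See \cite[Section 4]{mn}.

\noindent We need none of these steps. A finite subgroup $Q$ is generated by a
rotation $q$ of an ordered basis, and every invariant descendant of that basis has the
form $(A,Aq,\ldots,Aq^{|Q|-1})$. An element of the normaliser is therefore given by
two blocks $A,B$ of some length $m$ and a shift $k$ modulo $m|Q|$. The same data, with
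$k$ taken modulo $m$, give an element of $T_l(\Sigma)$. Reducing $k$ yields the
isomorphism $WQ\cong T_l(\Sigma)$ (Theorem \ref{weyl}), and the criterion follows.

\medskip\noindent What is new here is the proof. The quotient of the centraliser by
$Q$ was computed for $T$ by Matucci \cite[Theorem 7.1.5]{matucci} and in general in
\cite[Theorem 4.8]{mn}, where the elements of each $Q$-orbit are likewise identified.
For $T$, Geoghegan and Varisco \cite{gv} gave a proof using rotation numbers and the
covering $S^1\to S^1/Q$, and noticed that normaliser and centraliser agree. Our
argument is an algebraic counterpart of theirs, which needs no action on the circle.
The use of invariant bases goes back to Higman \cite[Section 6]{higman}, and Lemma
\ref{invariant} is a condensed form of \cite[Lemmas 2.8 and 3.2]{mn}. The passage from
Weyl groups to classifying spaces is due to L\"uck \cite{lueck}. From \cite{mn} we
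take only definitions.

\medskip\noindent Section 2 fixes notation and produces invariant bases. Section 3
determines the finite subgroups and their Weyl groups. Section 4 recalls L\"uck's
criterion in the form we need, and the theorem is deduced in Section 5.

\section{Cantor algebras and the groups $T_r(\Sigma)$}

\noindent All maps act on the right. An \emph{algebra} is a set $U$ with operations
$$\alpha_i=(\alpha_i^1,\ldots,\alpha_i^{n_i}):U\to U^{n_i},\qquad
\lambda_i:U^{n_i}\to U\qquad(1\leq i\leq s),$$
where $n_i>1$, satisfying a set of laws $\Sigma$ as in \cite[Definition 2.1]{mn}.
These laws say that $\alpha_i$ and $\lambda_i$ are mutually inverse, and identify
certain words of length two in the $\alpha_i^j$. The \emph{Cantor algebra}
$U_r(\Sigma)$ is the free algebra on $X=(x_1,\ldots,x_r)$.

A \emph{simple expansion} of a finite set replaces an element $u$ by the entries of
some $u\alpha_i$, and a \emph{simple contraction} is the reverse operation. The sets
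obtained from $X$ by finitely many such operations are called \emph{admissible}. We
write $Y\leq Z$, and call $Z$ a \emph{descendant} of $Y$, if $Z$ is obtained from $Y$
by expansions alone.

For tuples we have the ordered version of these operations, as in
\cite[Section 4]{brown}. A \emph{move} either replaces an entry $u$ by $u\alpha_i$, in
its place, or replaces $n_i$ consecutive entries by their image under $\lambda_i$. An
\emph{ordered basis} is a tuple obtained from $X$ by finitely many moves. It is a free
basis of $U_r(\Sigma)$, because $\alpha_i$ is bijective in every algebra.

We assume throughout the three hypotheses of \cite[Sections 2 and 3]{mn}.
\begin{itemize}
\item[i)] $\Sigma$ is \emph{valid}: the laws never identify two members of an
admissible set. In particular, the entries of an ordered basis are distinct.
\item[ii)] $U_r(\Sigma)$ is \emph{bounded}: two admissible sets with a common lower
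bound have a least upper bound for $\leq$.
\item[iii)] $\Sigma$ is \emph{order preserving}: the ordering induced from $X$ is well
defined, so that an ordered basis is determined by its set of entries. This is the
setting in which $T_r(\Sigma)$ is defined.
\end{itemize}
By iii) we may identify an ordered basis with its set of entries. Its descendants are
then ordered bases too.

\begin{definition}
For ordered bases $Y=(y_1,\ldots,y_m)$ and $Z=(z_1,\ldots,z_m)$ and an integer $k$,
let $[Y,Z,k]$ be the automorphism of $U_r(\Sigma)$ given by
$$y_i\mapsto z_{i+k}\qquad\text{(subscripts modulo $m$)}.$$
The group of all these automorphisms is $T_r(\Sigma)$. We call $Y$ a \emph{domain} for
$g$ if $g=[Y,Z,k]$ for some $Z$ and $k$.
\end{definition}

\noindent Expanding $y_i$ and $z_{i+k}$ in the same way gives another expression for
the same automorphism. Hence
\begin{equation}\label{domain}
\text{every descendant of a domain for $g$ is a domain for $g$.}
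\end{equation}
We also note that, for $m,m'\geq1$,
\begin{equation}\label{length}
\text{an $m$-tuple can be moved to some $m'$-tuple if and only if }m\equiv m'\bmod d.
\end{equation}
Indeed, a move changes the length by $\pm(n_i-1)$. For the converse, write
$m'-m=\sum c_i(n_i-1)$ and perform the expansions before the contractions.

An element $[Y,Z,k]$ commutes with the operations and takes one admissible set to
another, so $T_r(\Sigma)$ acts on the poset of admissible sets.

\begin{lemma}\label{invariant}
Let $Q\leq T_r(\Sigma)$ be finite. Any admissible sets $Y_1,\ldots,Y_t$ have a
$Q$-invariant common descendant.
\end{lemma}

\begin{proof}
Suppose an admissible set $Y$ has a common descendant $D$ with $X$. Then $D$ also
descends from every simple contraction of $Y$. A simple expansion of $Y$ has an upper
bound with $D$, since $Y$ is a lower bound for both. By induction, every admissible
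set has a common descendant with $X$. Finitely many descendants of $X$ have an upper
bound, so any finitely many admissible sets have one.

Now let $D$ be an upper bound of all the $Y_jq$ with $q\in Q$. Each $Dq$ descends from
every $Y_j$. The sets $Dq$ thus have a least upper bound, and $Q$ fixes it because it
permutes them.
\end{proof}

\section{Conjugacy classes and Weyl groups of finite subgroups}

\begin{definition}\label{period}
A subgroup $Q\leq T_r(\Sigma)$ of finite order $w$ has \emph{period} $l$ if it is
generated by $q=[Y,Y,l]$ for some ordered basis $Y$ of length $lw$. In this situation
we write, for any tuple $A$,
$$A^*=(A,Aq,\ldots,Aq^{w-1})$$
for the concatenation of its translates. Thus $Y=P^*$, where $P$ consists of the first
$l$ entries of $Y$.
\end{definition}

\begin{lemma}\label{blocks}
Let $Q$, $q$ and $P$ be as in Definition \ref{period}.
\begin{itemize}
\item[i)] If an $m$-tuple $A$ is obtained from $P$ by moves, then $A^*$ is an ordered
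basis and $q=[A^*,A^*,m]$.
\item[ii)] Every $Q$-invariant descendant of $P^*$ is equal to $A^*$ for such a tuple
$A$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The moves leading from $P$ to $A$ also lead from $Pq^j$ to $Aq^j$, so $A^*$ is an
ordered basis. The formula for $q$ holds because $q^w=1$.

ii) Let $Z$ be such a descendant and let $A$ be the initial segment of $Z$ obtained by
expanding $P$. By invariance, $Z$ contains $A^*$. Both are free bases, and no free
basis properly contains another, so $Z=A^*$.
\end{proof}

\begin{proposition}\label{classes}
Every finite subgroup of $T_r(\Sigma)$ has a period $l$ with $1\leq l\leq d$.
Subgroups of order $w$ and period $l$ exist if and only if $lw\equiv r\bmod d$, and
any two of them are conjugate.
\end{proposition}

\begin{proof}
Let $Q$ be finite. By Lemma \ref{invariant} and \eqref{domain} there is a
$Q$-invariant ordered basis $Y$ which is a domain for all elements of $Q$. If
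$[Y,Z,k]\in Q$, then $Z$ has the same entries as $Y$, so $Z=Y$. Hence $Q$ lies in the
cyclic group of order $|Y|$ generated by $[Y,Y,1]$, and so has period $|Y|/|Q|$. By
\eqref{length} and Lemma \ref{blocks} i), every positive integer congruent to this
modulo $d$ is a period as well.

By \eqref{length}, an ordered basis of length $lw$ exists if and only if
$lw\equiv r\bmod d$. If $Y$ and $Z$ are two of them, then $[Y,Z,0]$ conjugates
$[Y,Y,l]$ to $[Z,Z,l]$.
\end{proof}

\begin{theorem}\label{weyl}
Let $Q\leq T_r(\Sigma)$ be a finite subgroup of period $l$. Then the normaliser $N$ of
$Q$ equals its centraliser, and $N/Q\cong T_l(\Sigma)$.
\end{theorem}

\begin{proof}
Take $q$ and $P$ as in Definition \ref{period}. Since $P$ is part of a free basis, the
subalgebra it generates is free on $P$, and we identify it with $U_l(\Sigma)$. Its
ordered bases are the tuples obtained from $P$ by moves. We claim that
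\begin{equation}\label{normalform}
N=\{[A^*,B^*,k]\mid A,B\text{ ordered bases of }U_l(\Sigma),\ |A|=|B|,\
k\in\mathbb Z\}.
\end{equation}
Each element on the right commutes with $q$, because $q$ shifts both $A^*$ and $B^*$
by $|A|$ places. Conversely, let $g\in N$, and choose a $Q$-invariant common descendant
$Y$ of $P^*$, of $P^*g^{-1}$ and of a domain for $g$. Then $g=[Y,Z,k]$ for some $Z$
and $k$. The set $Z=Yg$ descends from $P^*$, and is $Q$-invariant because $g$
normalises $Q$. Lemma \ref{blocks} ii) gives $Y=A^*$ and $Z=B^*$. This proves the
claim, and also shows that $N$ centralises $Q$.

Let $\pi:U_r(\Sigma)\to U_l(\Sigma)$ be the homomorphism defined on the basis $P^*$ by
$pq^j\mapsto p$ for $p\in P$. It is the identity on $U_l(\Sigma)$ and satisfies
$q\pi=\pi$. So for any ordered basis $A=(a_1,\ldots,a_m)$ of $U_l(\Sigma)$, it sends
the $i$-th entry of $A^*$ to $a_i$, with $i$ read modulo $m$. For
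$$g=[A^*,B^*,k]\in N\qquad\text{put}\qquad\bar g=[A,B,k]\in T_l(\Sigma).$$
Evaluating on $A^*$ gives $g\pi=\pi\bar g$. As $\pi$ is onto, this equation determines
$\bar g$, so $g\mapsto\bar g$ is a well defined homomorphism. By \eqref{normalform}
its image is $T_l(\Sigma)$.

If $\bar g=1$, then $A$ and $B$ have the same entries, and hence so do $A^*$ and
$B^*$. Thus $A=B$, the length $m$ divides $k$, and $g=q^{k/m}$. Since
$\bar q=[P,P,l]=1$, the kernel is exactly $Q$.
\end{proof}

\begin{remark}
Although we do not need this, the period modulo $d$ is an invariant of the conjugacy
class. Let $Q$ and $g^{-1}Qg$ have order $w$ and periods $l$ and $l'$, given by ordered
bases $Y$ and $Y'$. If $Z$ is a $Q$-invariant common descendant of $Y$ and $Y'g^{-1}$,
then Lemma \ref{blocks} ii), applied to $Z$ and to $Zg$, gives
$l\equiv|Z|/w\equiv l'\bmod d$. So there are exactly $\gcd(w,d)$ classes of subgroups
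of order $w$ if $\gcd(w,d)\mid r$, and none otherwise. For Brown's groups this count is
due to Hmili and Liousse \cite{hl}. In particular, the uniqueness of the conjugacy
class asserted in \cite[Theorem 4.8]{mn} holds only once $l$ is fixed. This does not
affect the criterion, which uses only that the number of classes is finite.
\end{remark}

\section{Classifying spaces with isotropy of bounded order}

\noindent A \emph{classifying space} for $\FK$ is a $G$-CW-complex $Z$ such that $Z^H$
is contractible for $H\in\FK$ and empty for all other subgroups $H$. It has
\emph{finite type} if there are finitely many orbits of cells in each dimension.

The next result is L\"uck's \cite[Theorem 4.2]{lueck}, with $\FK$ in place of the
family of all finite subgroups; compare \cite[Proposition 6.10]{mn}. It is needed only
for the quasi-$\UF_\infty$ statement, and we include the standard argument for
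completeness. We use the following well known fact, see
\cite[Section 6.1]{geoghegan} or \cite[proof of Theorem 3.1]{lueck}: \emph{if $S$ is a
$W$-CW-complex of finite type with finite stabilisers, then there are a free
$W$-CW-complex $\widehat S$ of finite type and a $W$-map $\widehat S\to S$ which is a
non-equivariant homotopy equivalence.}

\begin{proposition}\label{lueck}
Suppose that $G$ has finitely many conjugacy classes of subgroups of each finite
order. Then $G$ is of type quasi-$\UF_\infty$ if and only if $WH$ is of type
$\FFF_\infty$ for every finite subgroup $H$.
\end{proposition}

\begin{proof}
Let $H$ be finite and let $Z$ be a $G$-CW-complex of finite type with finite
stabilisers. For finite $K$, a coset $Kg$ is fixed by $H$ when $gHg^{-1}\leq K$, and
this subgroup of $K$ determines the $N_G(H)$-orbit of $Kg$. So $S=Z^H$ is a
$WH$-CW-complex of finite type with finite stabilisers. If $Z$ is a classifying space
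for $\FK$ with $k\geq|H|$, then $\widehat S$ is contractible, and $WH$ is of type
$\FFF_\infty$.

For the converse, fix $k$. Starting from $Z=\varnothing$, we treat the conjugacy
classes in $\FK$ one at a time, larger subgroups first. Let $H$ represent the next
class, put $S=Z^H$, and let $E$ be a contractible free $WH$-CW-complex of finite type.
Let $M$ be the double mapping cylinder of cellular $WH$-maps
$S\leftarrow\widehat S\to E$, the first being a homotopy equivalence. Then $M\simeq E$
is contractible, and is obtained from $S$ by adding finitely many free orbits of cells
in each dimension. Attach $M\times_{N_G(H)}G$ to $Z$ along $S\times_{N_G(H)}G\to Z$.
The new cells have stabilisers conjugate to $H$. Hence the fixed set of $H$ becomes
$M$, and those of the subgroups treated earlier do not change. After finitely many
steps we have a classifying space for $\FK$ of finite type.
\end{proof}

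\section{Bredon finiteness properties of $T_r(\Sigma)$}

\begin{theorem}\label{main}
Let $U_r(\Sigma)$ be valid and bounded, with $\Sigma$ order preserving, and let
$L=\{l\mid 1\leq l\leq d,\ \gcd(l,d)\text{ divides }r\}$.
\begin{itemize}
\item[i)] For $0\leq n\leq\infty$, the group $T_r(\Sigma)$ is of type quasi-$\UFP_n$
if and only if $T_l(\Sigma)$ is of type $\FP_n$ for all $l\in L$.
\item[ii)] The group $T_r(\Sigma)$ is of type quasi-$\UF_\infty$ if and only if
$T_l(\Sigma)$ is of type $\FFF_\infty$ for all $l\in L$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{classes} there are at most $d$ conjugacy classes of subgroups of
each finite order. The congruence $lw\equiv r\bmod d$ has a solution $w\geq1$ precisely
when $\gcd(l,d)$ divides $r$. So by Proposition \ref{classes} and Theorem \ref{weyl},
the Weyl groups of finite subgroups are, up to isomorphism, exactly the groups
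$T_l(\Sigma)$ with $l\in L$. Now i) holds by definition, and ii) follows from
Proposition \ref{lueck}.
\end{proof}

\end{document}
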